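\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title[Small balanced subdivisions]{Small balanced subdivisions of simplicial complexes, gem-complexity and colored triangulations of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E45 (primary), 57Q15, 52B70, 05C48, 60D05 (secondary)}

\begin{abstract}
We prove that every finite pure $n$-dimensional simplicial complex has a balanced subdivision in which the number of facets grows by a factor of at most $\exp(O(n(\log\log n)^2))=n^{o(n)}$. The classical solution, barycentric subdivision, has factor $(n+1)!$, and an exponential factor is unavoidable. Our subdivision is a sequence of stellar subdivisions. It exists also for simplicial cell complexes, and it can be made invariant under any translative group action.

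It follows that the gem-complexity of a closed PL $n$-manifold and the size of its smallest simplicial cell decomposition agree up to a factor $n^{o(n)}$. As an application, we obtain balanced triangulations of the $n$-torus with at most $n^{n/2+o(n)}$ facets, and the same upper bound for its regular genus. For large $n$ this is far below the value $1+(n+1)!(n-3)/8$ conjectured by Agarwal and Basak.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A pure simplicial complex of dimension $n$ is {\em balanced} if its vertices can be colored with $n+1$ colors so that every color appears in every facet. Such a coloring is a useful piece of extra structure. It gives the face ring a canonical system of parameters and a fine grading \cite{Stanley}, and it folds the complex onto a simplex \cite{JW}. For oriented manifolds it yields a branched covering of the sphere, as in Alexander's theorem \cite{Alexander}.

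Balanced decompositions are also the basis of {\em crystallization theory} \cite{FGG}. There a PL manifold is encoded by the dual graph of such a decomposition, a regular edge-colored graph known as a {\em gem}. Two of the main invariants of the theory come from minimizing over these graphs: the {\em gem-complexity} measures their order \cite{CCG}, and the {\em regular genus} extends the Heegaard genus to all dimensions \cite{Gagliardi}.

\subsection{Motivation and context}
The standard way to pass from an arbitrary complex to a balanced one is barycentric subdivision, which multiplies the number of facets by $(n+1)!$. It is natural to ask how much of this factor is needed.
\begin{center}
{\em By what factor must one multiply the number of facets of an\\ $n$-dimensional complex in order to subdivide it into a balanced one?}
\end{center}
The boundary of a simplex shows that the answer is at least $2^{n+1}/(n+2)$ (Remark \ref{rem:lower}). Efficient balanced triangulations have been built for special spaces, such as products \cite{JW}. For arbitrary complexes we know of no earlier bound of the form $n^{cn}$ with $c<1$. A factor of the same order as $(n+1)!$ appears in numerical analysis, in Stevenson's refinement of an arbitrary mesh into one that satisfies the matching condition for bisection \cite{Stevenson}.

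\subsection{Aim and results}
We show that the factorial is not needed: the answer to the question above is $n^{o(n)}$. More precisely, every finite pure $n$-dimensional complex $K$ has a balanced subdivision with at most
$$
\exp\big(C\,n(\log\log n)^2\big)
$$
times as many facets as $K$, where $C$ is an absolute constant (Theorem \ref{thm:main}). This holds for simplicial cell complexes as well, and equivariantly for translative group actions (Corollary \ref{cor:equivariant}). It determines the logarithm of the optimal factor up to a factor $O((\log\log n)^2)$. We do not know whether a purely exponential bound holds.

The proof treats coloring as a routing problem. In each facet some vertices still lack a color, equally many colors are unused, and the two must be matched by one rule that works in all facets at once. A first, elementary procedure takes care of all but a $1/(\log n)^{10}$ fraction of the vertices (Proposition \ref{prop:approx}). The main ingredient is then a subdivision of a simplex that lets $s^{1/3}$ vertices search a block of $s$ colors simultaneously, at a cost close to that of a search by a single vertex (Proposition \ref{prop:filler}). Arranging such blocks along a sparse random graph removes the remaining defect in $O(\log\log n)$ steps.

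Two of these ideas come from computer science. The first procedure is in the spirit of the approximate sorting networks of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. The last step follows the pattern of iterative decoding of expander codes \cite{Tanner,SS,Zemor}; compare also Pippenger's self-routing superconcentrators \cite{Pippenger}.

\subsection{Application: colored triangulations of manifolds}
For a closed PL $n$-manifold, our result shows that the smallest gem and the smallest simplicial cell decomposition have the same size up to a factor $n^{o(n)}$ (Theorem \ref{thm:gem}). A natural test case is the torus $T^n$. The quotient of the affine Coxeter complex of type $\widetilde A_n$ by its translations, known as the {\em Steinberg torus} \cite{DPS}, is a balanced decomposition with $(n+1)!$ facets. Agarwal and Basak \cite{AB} proved that the regular genus of $T^4$ is $16$, and conjectured that the regular genus of $T^n$ is $1+(n+1)!(n-3)/8$ for all $n\geq 5$. We obtain the following (Theorem \ref{thm:torus}).
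\begin{itemize}
\item The torus $T^n$ has a balanced triangulation with at most $n^{n/2+o(n)}$ facets, and this triangulation is a simplicial complex.
\item The gem-complexity and the regular genus of $T^n$ are at most $n^{n/2+o(n)}$. In particular, the conjectured formula fails for all sufficiently large $n$.
\end{itemize}
The exponent $1/2$ is optimal for linear triangulations of flat tori with short edges (Remark \ref{rem:short}). We do not prove that it is optimal for arbitrary gems, where the lower bounds known to us are only exponential; see Avvakumov and Karasev \cite{AK}. We also make no attempt to compute the constants.

\subsection{Structure of the paper}
Section \ref{sec:basics} fixes the terminology and introduces the one operation from which all our subdivisions are built. Colorings with few uncolored vertices are constructed in Section \ref{sec:approx}, and the subdivision of a simplex mentioned above in Section \ref{sec:filler}. These are combined in Section \ref{sec:main}, which contains the main theorem and its equivariant form. Manifolds and tori are treated in Section \ref{sec:applications}.

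\section{Labelled complexes and their subdivisions}\label{sec:basics}

In this section we set up the language used in the rest of the article. We write $[d]:=\{1,\ldots,d\}$, logarithms without a subscript are natural, and all constants implied by $O(\cdot)$ are absolute.

\subsection{Simplicial cell complexes}

\begin{defi}
A {\em simplicial cell complex} is a regular CW complex whose closed cells are identified with simplices, in such a way that the faces of a cell are again cells and the affine structures agree. Equivalently, it is the geometric realization of a simplicial poset \cite{Bjorner}. A {\em complex of rank $d$} is a finite simplicial cell complex $K$ all of whose maximal cells, called {\em facets}, have $d$ vertices. We write $f(K)$ for the number of facets and $|\sigma|$ for the number of vertices of a cell $\sigma$.

A {\em subdivision} $K'$ of $K$ is obtained by triangulating every closed cell linearly, compatibly with restriction to faces. The facets of $K'$ contained in a facet $F$ of $K$ are the {\em children} of $F$.
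\end{defi}

Every finite pure simplicial complex of dimension $d-1$ is a complex of rank $d$, and its subdivisions are again simplicial complexes.

\begin{defi}
A {\em labelling} of $K$ is a map from its vertices to a set of labels. It is {\em proper} if no cell has two vertices with the same label. A complex of rank $d$ is {\em balanced} if it has a proper labelling by $[d]$. Given a set $A$ of labels and a cell $F$, we denote by $F_A$ the (possibly empty) face of $F$ spanned by the vertices with label in $A$.
\end{defi}

We will count facets with the help of the following notion.

\begin{defi}
Let $K_0,K_1,\ldots,K_r$ be complexes, each a subdivision of the previous one. A {\em lineage} is a sequence $F_0\supseteq F_1\supseteq\cdots\supseteq F_r$, where $F_i$ is a facet of $K_i$. Its {\em cost} is the product, over $0\leq i<r$, of the number of children of $F_i$ in $K_{i+1}$.
\end{defi}

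\begin{lem}\label{lem:lineage}
If every lineage starting at $F_0$ has cost at most $M$, then $F_0$ contains at most $M$ facets of $K_r$.
\end{lem}
\begin{proof}
Start at $F_0$ and pass $r$ times to a uniformly random child. Every facet of $K_r$ in $F_0$ is reached with probability at least $1/M$.
\end{proof}

\subsection{Overflows}
Our basic operation is a partial barycentric subdivision.

\begin{defi}
Let $K$ be a labelled complex, $A$ a set of labels and $a\geq 0$ an integer. The {\em overflow of $A$ at threshold $a$} is the subdivision obtained as follows. Consider the cells $\sigma$ with $|\sigma|>a$ all of whose vertices have labels in $A$, and perform stellar subdivisions at their barycenters, in order of decreasing dimension. The barycenter of $\sigma$ is called a {\em new vertex of level $|\sigma|-a$}. If $a=0$, the vertices with label in $A$ thus count as new vertices of level $1$.
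\end{defi}

Whenever we perform an overflow we will say how the new vertices are labelled. All other vertices keep their labels.

\begin{lem}\label{lem:overflow}
Let $F$ be a facet of $K$. If $|F_A|\leq a$, the overflow does not change $F$. If $|F_A|=a+k$ with $k\geq 1$, then $F$ has $(a+k)!/a!$ children. The vertices of each child are the vertices of $F$ outside $F_A$, some $a$ vertices of $F_A$, and one new vertex of each level $1,\ldots,k$.
\end{lem}
\begin{proof}
The first claim is clear. In the second case the children correspond to the chains $\sigma_0\subset\sigma_1\subset\cdots\subset\sigma_k=F_A$ of faces with $|\sigma_i|=a+i$. The child of such a chain is spanned by the face of $F$ opposite to $F_A$, by $\sigma_0$ and by the barycenters of $\sigma_1,\ldots,\sigma_k$.
\end{proof}

\begin{ex}[Sorting]\label{ex:sort}
To {\em sort} $A$ means to perform the overflow of $A$ at threshold $0$ and to use one fresh label for each level. A facet $F$ with $|F_A|=k$ has $k!$ children, and each of them contains the levels $1,\ldots,k$ exactly once. Sorting the set of all labels gives the barycentric subdivision.
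\end{ex}

\begin{ex}[Probing]\label{ex:probe}
Let the labelling be proper and let $x\neq y$ be labels. The {\em probe} $(x,y)$ consists in sorting $\{x,y\}$ and giving the label $y$ to level $1$ and the label $x$ to level $2$. The labelling stays proper. A facet that contains both $x$ and $y$ has two children, both with the same set of labels as before. Every other facet has one child. Its set of labels is unchanged, unless it contains $x$ but not $y$, in which case $x$ is replaced by $y$.
\end{ex}

\subsection{Partial colorings}

\begin{defi}
A {\em partial coloring} of a complex of rank $d$ is a proper labelling by a set that contains $[d]$. The elements of $[d]$ are called {\em colors}, and a vertex whose label is not a color is called {\em stray}. The {\em holes} of a facet are the colors that do not appear in it. The {\em defect} of the partial coloring is the largest number of stray vertices in a facet.
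\end{defi}

Every facet has as many holes as stray vertices. A complex is balanced exactly when it has a partial coloring of defect $0$.

\begin{rem}\label{rem:lower}
A balanced simplicial complex of rank $d$ in which every ridge lies in exactly two facets has at least $2^d$ facets. Indeed, the two facets at a ridge without the color $d$ give two distinct vertices of color $d$. No facet contains both, and induction applies to their links. Hence every balanced subdivision of the boundary of the $d$-simplex multiplies the number of facets by at least $2^d/(d+1)$.
\end{rem}

\section{Partial colorings of small defect}\label{sec:approx}

In this section we show that the defect can be made a small fraction of $d$ at moderate cost. We start from a labelling in which every vertex is stray, and then let the stray vertices probe the colors in a suitable order.

\begin{notation}
Let $X:=[d]\times[d]$, regarded as a set of labels disjoint from $[d]$. We call $I\subseteq X$ {\em low} if there are integers $k_1,\ldots,k_d\geq 0$ with sum at most $d$ such that $j\leq k_i$ for all $(i,j)\in I$. Subsets of low sets are low.
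\end{notation}

\begin{lem}\label{lem:first}
Every complex $K$ of rank $d$ has a subdivision with at most $4^d f(K)$ facets and a proper labelling by $X$ in which the set of labels of every facet is low.
\end{lem}
\begin{proof}
Label the vertices by independent uniformly random elements of $[d]$. For each $i$ sort $\{i\}$, giving the label $(i,j)$ to level $j$. A facet in which $i$ appears $k_i$ times is divided into $\prod_i k_i!$ facets, each with the set of labels $\{(i,j)\mid j\leq k_i\}$. The expected value of this product is
$$
\sum_{k_1+\cdots+k_d=d}\frac{d!}{d^d\prod_i k_i!}\prod_i k_i!=\binom{2d-1}{d}\frac{d!}{d^d}\leq 4^d .
$$
So some choice of the initial labels gives at most $4^df(K)$ facets.
\end{proof}

\begin{lem}\label{lem:maps}
Let $1\leq k\leq d$ and $\tau:=\lceil 4(d/k)\log(6d/k)\rceil$. There are maps $\varphi_1,\ldots,\varphi_\tau\colon X\to[d]$ with the following property: for every low $k$-element set $I\subseteq X$ and every $k$-element set $H\subseteq[d]$, there are $x\in I$ and $r\in[\tau]$ with $\varphi_r(x)\in H$.
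\end{lem}
\begin{proof}
We first count the low $k$-element sets. List such a set in lexicographic order as $(i_1,j_1),\ldots,(i_k,j_k)$. Put $(u_1,w_1):=(i_1,j_1)$ and, for $q>1$,
$$
u_q:=i_q-i_{q-1},\qquad w_q:=\begin{cases} j_q-j_{q-1}&\text{if } u_q=0,\\ j_q&\text{otherwise.}\end{cases}
$$
The sequences $u$ and $w$ determine the set. We have $u_q\geq 0$ and $\sum_q u_q\leq d$. We also have $w_q\geq 1$ and, because the set is low, $\sum_q w_q\leq d$. Thus there are at most $\binom{d+k}{k}\binom dk$ low $k$-element sets, and the number of pairs $(I,H)$ is at most $\binom{2d}{k}^3\leq(6d/k)^{3k}$.

Now choose all values $\varphi_r(x)$ independently and uniformly. A given pair $(I,H)$ violates the requirement with probability
$$
(1-k/d)^{k\tau}\leq \exp(-k^2\tau/d)\leq(6d/k)^{-4k}.
$$
The claim follows by the union bound.
\end{proof}

\begin{prop}\label{prop:approx}
Let $J\geq 1$ be an integer. Every complex $K$ of rank $d$ has a subdivision with at most $\exp(O(dJ^2))f(K)$ facets and a partial coloring of defect less than $d/2^J$.
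\end{prop}
\begin{proof}
Apply Lemma \ref{lem:first} and regard the result as a partial coloring of defect $d$. From now on we only use probes $(x,y)$ with $x\in X$ and $y\in[d]$. By Example \ref{ex:probe}, along any lineage the set of stray labels and the set of holes can only shrink. In particular, the set of stray labels of every facet stays low.

We go through phases $j=1,\ldots,J$, and show that after phase $j$ the defect is less than $d/2^j$. Put $k:=\lceil d/2^j\rceil$, so that the defect is at most $2k$ when phase $j$ begins, and take the maps of Lemma \ref{lem:maps}. The phase consists of $\tau$ passes. In pass $r$ we perform the probes $(x,\varphi_r(x))$ for all $x\in X$, in some fixed order.

Suppose that at the end of the phase some facet has a set $I$ of $k$ stray labels. Then it also has a set $H$ of $k$ holes. Throughout the phase, the facets of its lineage contained all labels of $I$ and no color of $H$. But one of the probes was $(x,y)$ with $x\in I$ and $y\in H$, and it replaced $x$ by $y$. This is a contradiction, so the defect is now at most $k-1<d/2^j$.

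A probe $(x,y)$ divides a facet only if the facet contains $x$, and then into at most two children. Hence every pass contributes a factor of at most $2^{2k}$ to the cost of a lineage, and phase $j$ contributes at most $2^{2k\tau}=\exp(O(dj))$. We conclude with Lemma \ref{lem:lineage}.
\end{proof}

\section{Filling the holes of a block}\label{sec:filler}

Proposition \ref{prop:approx} is too expensive to reach defect $0$, because every stray vertex searches for a hole on its own. Here we construct a subdivision in which many stray vertices share one search. Throughout the section $t\geq 16$ is a power of two,
$$
s:=t^3,
$$
and $\Sigma$ is a simplex with $s+t$ vertices.

\subsection{A skeleton of a simplex}

\begin{lem}\label{lem:skeleton}
Let $\Gamma$ be the complex of all faces of $\Sigma$ with at most $s$ vertices. There is a sequence of stellar subdivisions that turns $\Gamma$ into a balanced complex and divides every facet into at most $(\log s)^{O(s)}$ facets.
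\end{lem}

\begin{proof}
Let $b$ be the power of two with $(\log_2s)^2\leq b<2(\log_2 s)^2$, and write $s/b=2^J$. Since $s\geq 2^{12}$, we have $J\geq 1$. We use the elements of $\ZZ/2^J$ as labels; the labellings will not be proper until the very end. Choose $s$ vertices of $\Sigma$, call them {\em regular}, and give each label to exactly $b$ of them. The other $t$ vertices get the labels $1,2,\ldots,t$ modulo $2^J$.

\smallskip
\noindent{\em 1. The subdivisions.} For $\ell=0,\ldots,J$ we will reach the following state.
\begin{center}
$(\ast_\ell)$\quad Every facet has exactly $s/2^\ell$ vertices with label in each class modulo $2^\ell$.
\end{center}
State $(\ast_0)$ holds at the start. Suppose that $(\ast_\ell)$ holds for some $\ell<J$ and put $a:=s/2^{\ell+1}$. {\em Step $\ell$} is the following. Every class $c$ modulo $2^\ell$ is the union of two classes modulo $2^{\ell+1}$, which we call its {\em halves} and represent by integers $c'$ and $c''$. Perform the overflow of the half $c'$ at threshold $a$, and give the new vertices of level $i$ the label $c''+2^{\ell+1}i$. Then do the same with the roles of $c'$ and $c''$ exchanged. Do this for all $c$.

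Consider a facet with $a+k$ vertices in one half of $c$ and $a-k$ in the other, where $0\leq k\leq a$. If $k=0$, neither overflow changes it. If $k>0$, by Lemma \ref{lem:overflow} exactly one of the two overflows acts on it. This overflow produces $(a+k)!/a!\leq s^k$ children, each with $a$ vertices in either half. Labels outside $c$ are not affected. Thus $(\ast_{\ell+1})$ holds after step $\ell$.

\smallskip
\noindent{\em 2. Batches.} Fix a lineage through the steps $0,\ldots,J-1$. We call {\em batch} each of the following sets of vertices:
\begin{itemize}
\item the set of the $t$ vertices of $\Sigma$ that are not regular;
\item the set of the $k$ new vertices that enter the lineage in one of the overflows.
\end{itemize}
Every vertex of a facet of the lineage is regular or belongs to a batch. For a class $c$ modulo $2^\ell$, let $\beta_\ell(c)$ be the number of vertices with label in $c$ in the batches that exist before step $\ell$. We count these vertices whether or not they still belong to the current facet. Put $\beta_\ell:=\sum_c\beta_\ell(c)$, so that $\beta_0=t$. By Part 1, the cost of the lineage is at most $s^{\beta_J}$.

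The labels of the first batch form an arithmetic progression with difference $1$. Those of a batch created in step $\ell'$ form an arithmetic progression with difference $2^{\ell'+1}$. In both cases the difference divides $2^\ell$ if the batch exists before step $\ell$. Hence the terms of such a progression that lie in $c$ fall alternately into the two halves of $c$. Moreover, at most $\ell+1$ of these batches meet $c$: the first one, and at most one from each earlier step. Therefore each half of $c$ contains at most $(\beta_\ell(c)+\ell+1)/2$ of the vertices counted by $\beta_\ell(c)$.

\smallskip
\noindent{\em 3. The estimate.} Each half of $c$ contains exactly $a$ regular vertices. So the number $k$ of new vertices that enter the lineage for the class $c$ in step $\ell$ is at most $(\beta_\ell(c)+\ell+1)/2$. Summing over the $2^\ell$ classes we obtain
$$
\beta_{\ell+1}\leq\tfrac32\beta_\ell+(\ell+1)2^{\ell-1},
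$$
and by induction $\beta_\ell\leq t(3/2)^\ell+\ell\,2^\ell$. Since $\log_2(3/2)<0.6$ and $2^J\leq s/(\log_2s)^2$,
$$
\beta_J\leq s^{1/3+0.6}+\frac{s}{\log_2 s}.
$$
Thus every lineage has cost at most $s^{\beta_J}=\exp(O(s))$.

\smallskip
\noindent{\em 4. Conclusion.} In state $(\ast_J)$ every facet has exactly $b$ vertices with each label. Sort each label separately. This multiplies the cost by $(b!)^{s/b}\leq b^s=(\log s)^{O(s)}$ and gives a proper labelling by $s$ labels. The claim follows with Lemma \ref{lem:lineage}.
\end{proof}

\subsection{The whole simplex}

\begin{prop}\label{prop:filler}
There is a triangulation $\Sigma'$ of $\Sigma$, obtained by stellar subdivisions, with a proper labelling by $[s+t]$ and the following property. Every face of $\Sigma$ with $p$ vertices is divided into at most $(\log s)^{O(s)}$ simplices with $p$ vertices, and the set of labels of each of these is
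\begin{itemize}
\item[(i)] contained in $[s]$, if $p\leq s$;
\item[(ii)] equal to $[p]$, if $p\geq s$.
\end{itemize}
\end{prop}
\begin{proof}
Perform the overflow of all vertices of $\Sigma$ at threshold $s$, and give the label $s+i$ to the new vertices of level $i$. The subcomplex induced on the original vertices is now the complex $\Gamma$ of Lemma \ref{lem:skeleton}. Perform the stellar subdivisions of that lemma, and label the vertices of the subdivided $\Gamma$ properly by $[s]$.

A face with $p\geq s$ vertices is first divided into $p!/s!\leq(2s)^t=\exp(O(s))$ simplices. Each is the join of a facet of $\Gamma$ and a simplex with the labels $s+1,\ldots,p$. This gives (ii) and the bound on the number of pieces.

A face with $p\leq s$ vertices lies in a facet of $\Gamma$, which gives (i). It has no more pieces than that facet. Indeed, in a linear triangulation of a simplex, every piece of a face of codimension one lies in a full-dimensional piece, and distinct pieces of that face lie in distinct ones.
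\end{proof}

We will use the proposition in the following form.

\begin{cor}\label{cor:block}
Let $K$ be a properly labelled complex, and let $A_0$ and $A_1$ be disjoint sets of $s$ and $t$ labels, respectively. There is a properly labelled subdivision of $K$, obtained by stellar subdivisions, such that the following hold for every facet $F$.
\begin{itemize}
\item[(a)] $F$ has at most $(\log s)^{O(s)}$ children, and they have the same labels as $F$ outside $A_0\cup A_1$.
\item[(b)] If $F$ contains all labels of $A_1$ and misses exactly $h$ labels of $A_0$, then every child of $F$ misses exactly $\max\{h-t,0\}$ labels of $A_0$.
\end{itemize}
\end{cor}
\begin{proof}
Identify $A:=A_0\cup A_1$ with the set of vertices of $\Sigma$. As the labelling is proper, it identifies $F_A$ with a face of $\Sigma$ for every cell $F$, compatibly with passing to faces. Triangulate $F_A$ as in $\Sigma'$ and take the join with the opposite face of $F$. Each stellar subdivision used for $\Sigma'$ amounts to stellar subdivisions at all corresponding cells of $K$, no two of which lie in a common cell. Label the vertices in the subdivided faces $F_A$ as in $\Sigma'$, renaming $[s]$ as $A_0$ and the other $t$ labels as $A_1$. Part (a) is clear, and (b) is Proposition \ref{prop:filler} with $p=s+t-h$.
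\end{proof}

\section{Balanced subdivisions}\label{sec:main}

We now distribute the colors over many blocks and apply Corollary \ref{cor:block} to all of them. This fails to fill a block only if the block has more than $t$ holes. We therefore use two systems of blocks, chosen so that few holes can be in crowded blocks of both.

\subsection{Two systems of blocks}
The following lemma is proved by a standard counting argument going back to Pinsker \cite{Pinsker}.

\begin{lem}\label{lem:graph}
Let $m,s,u$ be positive integers with $2us^2\leq m$. There is an $s$-regular bipartite multigraph with $m$ vertices on each side in which any $u$ left vertices and $u$ right vertices are joined by fewer than $4u$ edges.
\end{lem}
\begin{proof}
Attach $s$ half-edges to each vertex, and match the $ms$ left half-edges with the $ms$ right ones uniformly at random. Given $u$ vertices on each side, they are joined by at least $4u$ edges with probability at most
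$$
\binom{us}{4u}\Big(\frac um\Big)^{4u}\leq\Big(\frac{e\,su}{4m}\Big)^{4u}.
$$
There are at most $(em/u)^{2u}$ choices of the two sets. So the graph fails to have the required property with probability at most
$$
\Big(\frac{e^6s^4u^2}{256\,m^2}\Big)^{u}\leq\Big(\frac{e^6}{1024}\Big)^{u}<1.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:step}
Let $d$ be sufficiently large and let $(\log d)^{10}\leq\rho\leq d$. If a complex $K$ of rank $d$ has a partial coloring of defect at most $d/\rho$, then it has a subdivision with at most $(\log d)^{O(d)}f(K)$ facets and a partial coloring of defect at most $d/\rho^{11/10}$.
\end{prop}

\begin{proof}
\noindent{\em 1. The parameters.} Let $t$ be the largest power of two with $t^9\leq\rho$. As $d$ is large, $t>\rho^{1/9}/2\geq\log d\geq 16$. Put
$$
s:=t^3,\qquad m:=\Big\lfloor\frac{d}{s+t}\Big\rfloor,\qquad u:=\Big\lfloor\frac{d}{\rho t}\Big\rfloor,\qquad R:=d-ms.
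$$
From $s^3\leq\rho\leq d$ we get $m\geq d/(4s)$ and $2us^2\leq 2d/(st)\leq m$. Moreover,
\begin{equation}\label{eq:R}
mt\leq R<mt+s+t\leq \frac{d}{t^2}+2d^{1/3}.
\end{equation}
Let $G$ be a multigraph as in Lemma \ref{lem:graph}. If $u=0$, let $G$ be any $s$-regular bipartite multigraph with $m$ vertices on each side. Identify the edges of $G$ with $ms$ of the colors, which we call {\em main} colors. A {\em main hole} of a facet is a main color that does not appear in it. At the start every facet has at most $d/\rho$ main holes.

\smallskip
\noindent{\em 2. A round.} A facet with $h$ main holes has exactly $R+h$ vertices whose label is not a main color. Sort the set of all labels other than the main colors. By \eqref{eq:R}, every facet then contains the levels $1,\ldots,mt$. Assign these levels to the $m$ left vertices of $G$, so that each receives $t$ of them. For every left vertex $w$ apply Corollary \ref{cor:block}, where $A_0$ is the set of edges at $w$ and $A_1$ is the set of levels assigned to $w$. These $m$ operations involve disjoint sets of labels. We call the whole procedure the {\em left round}, and define the {\em right round} in the same way.

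If a facet has $h_w$ main holes at $w$ before a round, then the facets into which it is divided have $\max\{h_w-t,0\}$ main holes at $w$. Here $w$ is any vertex on the side used in that round. In particular, the number of main holes never increases along a lineage.

\smallskip
\noindent{\em 3. The defect.} Perform the left round and then the right round, and fix a lineage. Let $U$ be the set of left vertices with more than $t$ main holes before the left round. Let $W$ be the set of right vertices with more than $t$ main holes between the two rounds. Both sets have at most $u$ elements. Between the rounds, every main hole is an edge at a vertex of $U$. Hence the number of main holes after the right round is at most the number of edges between $U$ and $W$. This is at most
$$
4u\leq\frac{4d}{\rho t}\leq\frac{8d}{\rho^{10/9}}\leq\frac{d}{\rho^{11/10}},
$$
where the last inequality holds because $\rho$ is large.

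Finally, sort once more all labels other than the main colors, and rename the levels $1,\ldots,R$ as the $R$ colors that are not main. These levels appear in every facet. We obtain a partial coloring whose holes are exactly the main holes, so it has the required defect.

\smallskip
\noindent{\em 4. The cost.} We sorted three times, each time at a cost of at most $d^{R+d/\rho}$. This is $\exp(O(d))$ by \eqref{eq:R}, since $t\geq\log d$ and $\rho\geq\log d$. The $2m$ applications of Corollary \ref{cor:block} cost at most $(\log s)^{O(ms)}\leq(\log d)^{O(d)}$ together. Lemma \ref{lem:lineage} completes the proof.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\geq 3$ and let $K$ be a finite pure $n$-dimensional simplicial cell complex. Then $K$ has a balanced subdivision $K'$, obtained by a sequence of stellar subdivisions, such that
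$$
f(K')\leq\exp\big(C\,n(\log\log n)^2\big)\,f(K).
$$
If $K$ is a simplicial complex, then so is $K'$.
\end{thm}
\begin{proof}
Put $d:=n+1$. For bounded $d$ the barycentric subdivision suffices, if $C$ is large enough. So we may assume that Proposition \ref{prop:step} applies.

Use Proposition \ref{prop:approx} with $J=\lceil 10\log_2\log d\rceil$. This multiplies the number of facets by at most $\exp(O(d(\log\log d)^2))$ and gives a partial coloring of defect at most $d/\rho$ with $\rho=(\log d)^{10}$. As long as $\rho\leq d$, apply Proposition \ref{prop:step} and replace $\rho$ by $\rho^{11/10}$. After $O(\log\log d)$ applications we have $\rho>d$. The defect is then less than $1$, so the complex is balanced. Each application multiplies the number of facets by at most $\exp(O(d\log\log d))$, which gives the bound.

We have only used overflows and the subdivisions of Corollary \ref{cor:block}, and both are sequences of stellar subdivisions.
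\end{proof}

\begin{rem}
Stellar subdivisions preserve the class of boundary complexes of simplicial polytopes. Hence Theorem \ref{thm:main} turns every simplicial polytope into a balanced simplicial polytope, with the same bound on the number of facets.
\end{rem}

\subsection{Group actions}
Let a group $G$ act by automorphisms on a countable, pure, $n$-dimensional simplicial cell complex $K$. The action is called {\em translative} if two distinct cells in the same orbit are never faces of a common cell. D'Al\`i and Delucchi \cite[Lemmas 2.12 and 3.5]{DD} proved that in this case the quotient of the face poset is again a simplicial poset, and that the quotient map restricts to an isomorphism on the faces of each cell.

\begin{cor}\label{cor:equivariant}
Let $n\geq 3$ and suppose that $G$ acts translatively on $K$ with $N<\infty$ orbits of facets. Then $K$ has a $G$-invariant subdivision with a $G$-invariant proper labelling by $[n+1]$ and at most $\exp(Cn(\log\log n)^2)N$ orbits of facets.
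\end{cor}
\begin{proof}
By the result just quoted, $K/G$ is a complex of rank $n+1$ with $N$ facets, and every closed cell of $K$ maps isomorphically to a closed cell of $K/G$. Apply Theorem \ref{thm:main} to $K/G$ and lift the subdivision and the coloring cell by cell.
\end{proof}

\section{Applications to manifolds}\label{sec:applications}

In this section we translate Theorem \ref{thm:main} into the language of crystallization theory, and then apply it to tori.

\subsection{Gem-complexity and regular genus}
Let $M$ be a closed connected PL manifold of dimension $n$.

\begin{defi}
Let $c(M)$ be the least number of facets of a simplicial cell complex that is PL homeomorphic to $M$. Let $b(M)$ be the least number of facets of a balanced one.
\end{defi}

We recall the relevant facts from \cite{FGG,Gagliardi,CCG}. A {\em gem} of $M$ is the dual graph of a balanced decomposition of $M$, where the edge dual to a ridge gets the color that is missing from that ridge. A gem has an even number $2p$ of vertices. It is a {\em crystallization} if the decomposition has only $n+1$ vertices. Every gem can be reduced to a crystallization by dipole moves that decrease its order. Therefore the {\em gem-complexity} of $M$, the least value of $p-1$ over its crystallizations, equals $b(M)/2-1$.

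For every cyclic order of the colors, a gem embeds in a closed surface whose faces are bounded by the cycles that alternate between two consecutive colors. If there are $q$ such cycles, the surface has Euler characteristic $\chi=q-(n-1)p$. The {\em regular genus} $\mathcal G(M)$ is the least value of $1-\chi/2$ over all crystallizations and all cyclic orders. In particular,
\begin{equation}\label{eq:genus}
\mathcal G(M)\leq 1+\frac{n-1}{4}\,b(M).
\end{equation}

\begin{thm}\label{thm:gem}
For every closed connected PL manifold $M$ of dimension $n\geq 3$,
$$
c(M)\leq b(M)\leq\exp\big(Cn(\log\log n)^2\big)\,c(M),
$$
and $\mathcal G(M)\leq\exp\big(O(n(\log\log n)^2)\big)\,c(M)$.
\end{thm}
\begin{proof}
The first inequality is trivial. Subdivision preserves the PL type, so the second follows from Theorem \ref{thm:main}. The last one then follows from \eqref{eq:genus}.
\end{proof}

\subsection{Tori}
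It remains to provide a small triangulation of $T^n$ to which Theorem \ref{thm:main} can be applied. We use a periodic random Delaunay triangulation. The count is the classical one for Poisson--Delaunay mosaics (see \cite[\S 10.2]{SW}), and the lattice is provided by an argument of Rogers \cite{Rogers}. We include both proofs for completeness.

\begin{notation}
Let $\kappa_n$ be the volume of the unit ball of $\RR^n$. The unit sphere has area $n\kappa_n$, and $\kappa_n=n^{-n/2}e^{O(n)}$ by Stirling's formula.
\end{notation}

\begin{lem}[Rogers]\label{lem:rogers}
There is a lattice $\Lambda\subset\RR^n$ whose shortest nonzero vectors have length $1$ and whose covolume $V$ is at most $(3/2)^n\kappa_n$.
\end{lem}
\begin{proof}
Consider the lattices that contain $\ZZ^n$ and have no nonzero vector of length less than $1$. Their covolumes are at least $2^{-n}\kappa_n$, so there is a maximal one, $\Lambda$. Every $y\in\frac13\Lambda$ is at distance less than $1$ from $\Lambda$, since otherwise $\Lambda\cup(\Lambda+y)\cup(\Lambda-y)$ would be a larger such lattice. Thus the covering radius $\mu$ of $\Lambda$ satisfies $\mu\leq 1+\mu/3$. So $\mu\leq 3/2$ and $V\leq\mu^n\kappa_n\leq(3/2)^n\kappa_n$.
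\end{proof}

We will use the spherical Blaschke--Petkantschin formula \cite[Theorem 7.3.1]{SW}. Write $n+1$ affinely independent points of $\RR^n$ as $x_i=z+ru_i$, where $z$ is their circumcenter, $r$ is their circumradius and $u_0,\ldots,u_n$ are unit vectors. Then
\begin{equation}\label{eq:BP}
dx_0\cdots dx_n=n!\,\Delta(u_0,\ldots,u_n)\,r^{n^2-1}\,dz\,dr\,du_0\cdots du_n,
\end{equation}
where $\Delta(u_0,\ldots,u_n)$ is the volume of the simplex spanned by the $u_i$, and $du_i$ is the surface measure of the unit sphere.

\begin{prop}\label{prop:delaunay}
For $n\geq 4$, the torus $T^n$ is PL homeomorphic to a simplicial complex with at most $n^{n/2}e^{O(n)}$ facets.
\end{prop}
\begin{proof}
Let $\Lambda$ be as in Lemma \ref{lem:rogers}. Choose $N:=30^n$ independent uniform points in $\RR^n/\Lambda$, and let $P\subset\RR^n$ be the set of all their lifts.

\smallskip
\noindent{\em 1. The triangulation.} Take a maximal subset of $\RR^n/\Lambda$ with pairwise distances at least $1/10$. Comparing volumes shows that it has at most $20^nV/\kappa_n\leq 30^n$ points. The open ball of radius $1/10$ around one of them contains at least a $15^{-n}$ fraction of the torus. So the probability that one of these balls contains none of the chosen points is at most $30^n\exp(-2^n)<1/2$. Hence, with probability greater than $1/2$,
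\begin{equation}\label{eq:dense}
\text{every point of $\RR^n$ is at distance less than $1/5$ from $P$.}
\end{equation}

Assume \eqref{eq:dense}. Then every $n$-dimensional Delaunay cell of $P$ is inscribed in a sphere of radius less than $1/5$, so its vertices are lifts of distinct chosen points. Almost surely no $n+2$ such lifts lie on a sphere, and therefore the Delaunay subdivision is a $\Lambda$-invariant triangulation of $\RR^n$. Its edges are shorter than $2/5$. Consequently no path of at most two edges joins a vertex to a different translate of itself. Thus the action of $\Lambda$ is translative, and the quotient is a simplicial complex that triangulates the flat torus $\RR^n/\Lambda$ linearly.

\smallskip
\noindent{\em 2. The number of facets.} Let $Z$ be the number of $\Lambda$-orbits of $n$-simplices with vertices in $P$ whose circumsphere has radius at most $1/5$ and has no point of $P$ in its interior. Under \eqref{eq:dense}, $Z$ is the number of facets of the quotient. Represent each orbit by the simplex whose circumcenter lies in a fixed fundamental domain. A ball of radius $r\leq 1/5$ embeds in the torus, and Hadamard's inequality gives $n!\,\Delta(u_0,\ldots,u_n)\leq 2^n$. So \eqref{eq:BP} yields
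$$
\mathbb E Z\leq\binom N{n+1}V^{-(n+1)}\cdot V\cdot 2^n(n\kappa_n)^{n+1}\int_0^{1/5}r^{n^2-1}\Big(1-\frac{\kappa_nr^n}{V}\Big)^{N-n-1}dr .
$$
Substituting $y=\kappa_nr^n/V$, we obtain
$$
\mathbb E Z\leq 2^nn^n\kappa_n\binom N{n+1}\int_0^1y^{n-1}(1-y)^{N-n-1}dy=\frac{2^nn^n\kappa_nN}{n(n+1)}=n^{n/2}e^{O(n)}.
$$
By Markov's inequality, $Z\leq 2\,\mathbb EZ$ with probability at least $1/2$. So this inequality and \eqref{eq:dense} hold together with positive probability.
\end{proof}

\begin{thm}\label{thm:torus}
For $n\geq 4$, the torus $T^n$ is PL homeomorphic to a balanced simplicial complex with at most
$$
n^{n/2}\exp\big(O(n(\log\log n)^2)\big)
$$
facets. The gem-complexity and the regular genus of $T^n$ satisfy a bound of the same form. In particular, $\mathcal G(T^n)<1+(n+1)!(n-3)/8$ for all sufficiently large $n$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:main} to the complex of Proposition \ref{prop:delaunay}. This bounds $b(T^n)$, hence the gem-complexity and, by \eqref{eq:genus}, the regular genus. The last claim follows since $(n+1)!\geq(n/e)^n$.
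\end{proof}

\begin{rem}\label{rem:short}
The triangulation of Theorem \ref{thm:torus} is a linear triangulation of a flat torus, and its edges are shorter than the shortest closed geodesic. In this class the exponent $1/2$ cannot be lowered, with or without a coloring. Indeed, if the shortest closed geodesic has length $1$, the torus has volume at least $2^{-n}\kappa_n$, while a simplex with edges of length at most $1$ has volume at most $1/n!$. So at least $2^{-n}\kappa_n\,n!=n^{n/2}e^{-O(n)}$ facets are needed.
\end{rem}

\end{document}
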